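\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Slow Learning in Equilibrium:\\ A Short Proof by Passage Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two firms choose the learning rates of gradient algorithms that play a Prisoner's Dilemma in prices on their behalf. Askenazi-Golan, Plumb, Possnig and Zhang proved that, under strategic complementarity and an explicit payoff inequality, finite rates form a strict Nash equilibrium for an open set of initial conditions, unless a certain payoff ratio takes one singular value. We give a short, self-contained proof that also covers the singular value. A bound on the time each algorithm needs to reach a given state yields a smooth upper bound on a firm's payoff, exact at equal rates. Working with this bound removes any need to differentiate the projected dynamics or to verify a transversality condition.
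\end{abstract}

\section{Introduction}

A firm that lets a learning algorithm set its prices must still decide how quickly the algorithm should learn. Askenazi-Golan, Plumb, Possnig and Zhang \cite{agppz} model this decision as a game between two firms whose algorithms follow projected payoff gradients in a Prisoner's Dilemma. Prices always end at the competitive level, so only the transition is at stake. Their main theorem \cite[Theorem~3.5]{agppz} shows that under strategic complementarity both firms may strictly prefer a finite learning rate, because cutting prices faster makes the rival cut faster too.

The proof in \cite{agppz} solves the undiscounted game and then introduces discounting through the implicit function theorem. Two steps account for much of its length. First, the order in which the algorithms reach the boundary switches exactly at equal rates, so the payoff has two branches whose first and second derivatives must be matched. Second, the implicit function theorem needs a mixed derivative to be nonzero. That derivative is computed in closed form, and its zeros are counted through five derivatives of an auxiliary function. It vanishes at one value $\bar t\approx2.13$ of a payoff ratio, which the theorem therefore excludes.

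We prove the theorem without either step, under the same payoff inequality and with no value excluded (Theorem~\ref{thm:main}).

The idea is that ruling out deviations requires only an upper bound on what they earn. We express a firm's payoff through the times at which the two algorithms pass each level, in a form that is increasing in these times. One inequality bounds the passage times by smooth functions, whichever algorithm reaches the boundary first, and is an equality at equal rates. The resulting bound on the payoff is strictly concave in the reciprocal of the firm's rate when there is no discounting. Its slope at equal rates is a Laplace transform in the discount rate and so has isolated zeros. The intermediate value theorem then completes the argument.

\subsection{Related Literature}

The closest work is \cite{agppz}, which contains the only earlier proof that we know of. The model, the theorem and the threshold function $F$ are theirs. We also keep four ideas from their argument: rescaling time, using the quadratic quantity conserved by the dynamics, integrating a firm's loss against its own state, and working near zero effective discounting while treating very slow deviations separately. Our concavity in the reciprocal rate is a counterpart of the monotonicity shown in the proof of \cite[Theorem~A.5]{agppz}. The new ingredients are the passage-time bound, the upper bound on payoffs that it gives, and the use of analyticity in place of transversality. Our proofs use no result of \cite{agppz}.

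Other studies of games between algorithm designers, such as \cite{carissimo-orch,carissimo-cycles,luo}, proceed by simulation. Projected gradient play in two-player, two-action games was analysed as an affine system with boundary constraints in \cite{skm}. That paper fixes a common step size and studies long-run average payoffs, whereas here the rates are chosen strategically.

Two of our devices are standard. Replacing an objective by a tractable bound that touches it is the principle behind majorisation--minimisation algorithms \cite{wulange}. A supplementary result, Proposition~\ref{prop:side}, uses a l'Hospital-type rule for monotonicity \cite{pinelis}, and we prove the case that we need.

\section{The Model}\label{sec:model}

We use the model of \cite{agppz}. Each of two firms charges a high price $p_M$ or a low price $p_C$, with payoffs
\[
\begin{array}{|l|c|c|}
\hline
 & p_M & p_C\\ \hline
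p_M & R,R & S,T\\ \hline
p_C & T,S & P,P\\ \hline
\end{array}
\qquad T>R>P>S.
\]
Set
\[
\kappa=P-S,\qquad \delta=(T-R)-(P-S),\qquad q=\frac{T-R}{P-S},\qquad \theta=\frac{T-P}{P-S}.
\]
Strategic complementarity means $\delta<0$. In that case $0<q<1$ and $\delta=-\kappa(1-q)$. If Firms $1$ and $2$ charge $p_M$ with probabilities $x$ and $y$, their expected profits are
\[
u_1(x,y)=P+(T-P)y-x(\kappa+\delta y),\qquad u_2(x,y)=u_1(y,x).
\]

\subsection{Learning Dynamics}

Given learning rates $\gamma_1,\gamma_2>0$ and an initial state $(x_0,y_0)$, the probabilities follow the projected gradient dynamics
\begin{equation}\label{eq:dyn}
\dot x=-\frac{\gamma_1}{2}(\kappa+\delta y)\ \text{ while }x>0,\qquad
\dot y=-\frac{\gamma_2}{2}(\kappa+\delta x)\ \text{ while }y>0,
\end{equation}
and a coordinate that reaches $0$ stays there. The factor $\frac12$ is the convention of \cite[Section~3]{agppz} and only fixes the unit of the rates.

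\subsection{The Meta-Game}

Firm $i$ picks $\gamma_i\in(0,\infty)$ once and for all. With discount rate $r>0$, it receives
\[
V_i(\gamma_1,\gamma_2)=r\int_0^\infty e^{-rt}u_i(x(t),y(t))\,dt .
\]

\begin{definition}
A pair of rates is a \emph{strict global Nash equilibrium} if each firm's rate is the unique maximiser of its payoff over $(0,\infty)$, given the rate of the other firm.
\end{definition}

\subsection{Example}\label{sec:example}

Take $(T,R,P,S)=(\theta,\theta-\frac14,0,-1)$ with $\theta>\frac14$, so that $q=\frac14$. The gain from pricing low grows from $\frac14$ to $1$ as the rival moves from $p_M$ to $p_C$. A faster Firm~$1$ collects this gain earlier, but it also speeds up Firm~$2$, whose move to $p_C$ costs a low-pricing Firm~$1$ the amount $\theta$. The theorem below shows that the two effects can balance when $\theta$ is large enough.

\section{Slow Pricing, Without Exceptions}\label{sec:result}

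For $0<c<1$ define
\[
F(c)=\frac{2(1-c)^2}{4c-c^2-3-2\ln c}.
\]
Expanding the logarithm about $1$ gives $1/F(c)=\sum_{k\ge1}(1-c)^k/(k+2)$. Hence $F$ is a strictly increasing bijection from $(0,1)$ onto $(0,\infty)$. When $\theta>F(q)$, we may therefore put
\[
\bar c=F^{-1}(\theta)\in(q,1),\qquad \bar x=\frac{1-\bar c}{1-q}\in(0,1).
\]

\begin{theorem}[Equilibrium in finite rates]\label{thm:main}
Suppose $\delta<0$ and $\theta>F(q)$. There is a nonempty open interval $\mathcal N\subset(0,1)$, having $\bar x$ as an endpoint, with the following property. For each $x_0=y_0\in\mathcal N$ there is $\eta^*(x_0)\in(0,\infty)$ such that, for every $r>0$, the rates $\gamma_1=\gamma_2=\eta^*(x_0)\,r$ form a strict global Nash equilibrium.
\end{theorem}

This is \cite[Theorem~3.5]{agppz}, with the function $F$ specified in \cite[Theorem~A.18]{agppz} and without the hypothesis $\theta\ne\bar t$.

The proof is in Appendices~\ref{app:bound} and~\ref{app:proof}. The first constructs the smooth upper bound on Firm~$1$'s payoff. The second shows that the first-order condition for this bound is sufficient for equilibrium when $x_0$ is near $\bar x$ and $r/\gamma_2$ is small, and then solves that condition.

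The appendix of \cite{agppz} also specifies on which side of $\bar x$ the interval lies. Theorem~\ref{thm:main} does not depend on this refinement, but we recover it in Appendix~\ref{app:side}, together with the missing case $\theta=\bar t$.

\begin{proposition}[Position of the interval]\label{prop:side}
There is an absolute constant $\bar t>0$ such that the interval $\mathcal N$ in Theorem~\ref{thm:main} can be taken to the right of $\bar x$ if $\theta\ge\bar t$, and to the left of $\bar x$ if $\theta<\bar t$.
\end{proposition}

In the example of Section~\ref{sec:example}, the theorem applies for every $\theta>F(\frac14)\approx1.58$. This range contains the previously excluded value $\bar t\approx2.13$.

\section{Conclusion}

Equilibrium in finite learning rates follows from one inequality for passage times, a compactness argument and the intermediate value theorem. The constant $\bar t$ plays no part in existence. It marks the point at which the interval we construct changes sides. As in \cite{agppz}, the result is local in the initial condition, and we do not determine the full set of initial conditions that admit an equilibrium.

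\appendix

\section{Appendix}

\subsection{A Smooth Upper Bound on the Payoff}\label{app:bound}

Let $\delta<0$ and $x_0=y_0\in(0,1)$. Change variables to
\[
X=1-(1-q)x,\qquad Y=1-(1-q)y,\qquad s=\tfrac12\gamma_2|\delta|\,t,
\]
and set
\begin{equation}\label{eq:param}
c=1-(1-q)x_0\in(q,1),\qquad \sigma=\frac{\gamma_2}{\gamma_1},\qquad \lambda=\frac{2r}{\gamma_2|\delta|}.
\end{equation}
By \eqref{eq:dyn}, both coordinates start at $c$, increase according to
\[
\frac{dX}{ds}=\frac{Y}{\sigma}\ \text{ while }X<1,\qquad \frac{dY}{ds}=X\ \text{ while }Y<1,
\]
and stop at $1$. They do so in finite time because $X,Y\ge c>0$. Firm~$1$'s payoff becomes
\begin{equation}\label{eq:W}
V_1=P+\frac{\kappa\lambda}{1-q}\,W(\sigma),\qquad
W(\sigma)=\int_0^\infty e^{-\lambda s}\bigl[\theta(1-Y)-(1-X)Y\bigr]\,ds .
\end{equation}
Since $c$ and $\lambda$ do not involve $\gamma_1$, Firm~$1$'s problem is to maximise $W$ over $\sigma\in(0,\infty)$.

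For $v\in[c,1]$, let $\tau_1(v)$ and $\tau_2(v)$ be the first times at which $X$ and $Y$, respectively, equal $v$. In the first term of $W$, write $1-Y(s)=\int_c^1\mathbf 1\{s<\tau_2(v)\}\,dv$. In the second, which vanishes once $X=1$, substitute $v=X(s)$, so that $Y\,ds=\sigma\,dv$. This gives
\begin{equation}\label{eq:Wtau}
W(\sigma)=\int_c^1\left[\theta\int_0^{\tau_2(v)}e^{-\lambda s}\,ds-\sigma(1-v)e^{-\lambda\tau_1(v)}\right]dv .
\end{equation}
For $\lambda\ge0$ the integrand is nondecreasing in both passage times, so we bound these from above. Define
\[
h(w)=\sqrt{c^2+\sigma(w^2-c^2)},\qquad A(v,\sigma)=\int_c^v\frac{h(w)}{w^2}\,dw,
\]
\[
\alpha(v)=\int_c^v\frac{w^2-c^2}{2w^3}\,dw,\qquad \beta(v)=\int_c^v\frac{w^2+c^2}{2w^3}\,dw,
\]
and note that
\begin{equation}\label{eq:ab}
\alpha+\beta=\ln\frac vc,\qquad \beta-\alpha=\frac12\Bigl(1-\frac{c^2}{v^2}\Bigr)=1-v\beta'.
\end{equation}

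\begin{lemma}[Passage times]\label{lem:times}
For all $\sigma>0$ and $v\in[c,1]$,
\[
\tau_2(v)\le A(v,\sigma),\qquad \tau_1(v)\le\alpha(v)+\sigma\beta(v).
\]
At $\sigma=1$, all four quantities equal $\ln(v/c)$.
\end{lemma}

\begin{proof}
Until one coordinate stops, $Y^2-\sigma X^2$ is constant, so $Y=h(X)$. If $X$ stops first, then $Y\ge h(1)$ afterwards. Since $h$ is strictly increasing, it follows that as long as $Y<1$,
\[
X<w\iff Y<h(w)\qquad\text{for all }w\in[c,1].
\]
Hence, as long as $Y<1$,
\[
\frac{ds}{dY}=\frac1X=1+\int_X^1\frac{dw}{w^2}=1+\int_c^1\mathbf 1\{Y<h(w)\}\,\frac{dw}{w^2}.
\]
Integrating over $Y\in[c,v]$ yields
\[
\tau_2(v)=v-c+\int_c^1\frac{\min\{v,h(w)\}-c}{w^2}\,dw
=v-1+\int_c^1\frac{\min\{v,h(w)\}}{w^2}\,dw .
\]
Bound the minimum by $h(w)$ for $w\le v$ and by $v$ for $w>v$. As $\int_v^1v\,w^{-2}\,dw=1-v$, this gives $\tau_2\le A$.

The inequality $h\le(h^2+w^2)/(2w)$ now gives $\tau_2\le\sigma\alpha+\beta$. Exchanging the firms replaces $\sigma$ by $1/\sigma$ and $s$ by $s/\sigma$, so $\tau_1/\sigma\le\alpha/\sigma+\beta$, which is the second bound. Finally, at $\sigma=1$ we have $h(w)=w$ and $X=Y=\min\{ce^s,1\}$.
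\end{proof}

Substituting these bounds into \eqref{eq:Wtau}, define
\begin{equation}\label{eq:Wbar}
\Wb(\sigma)=\int_c^1\left[\theta\int_0^{A(v,\sigma)}e^{-\lambda s}\,ds-\sigma(1-v)e^{-\lambda(\alpha(v)+\sigma\beta(v))}\right]dv .
\end{equation}
For every $\lambda\ge0$ we then have
\begin{equation}\label{eq:touch}
W(\sigma)\le\Wb(\sigma)\quad\text{for all }\sigma>0,\qquad W(1)=\Wb(1).
\end{equation}
The expression under the square root in $h$ is at least $c^2$. Thus \eqref{eq:Wbar} defines a smooth function of $(\sigma,c,\lambda)$ on $[0,\infty)\times(0,1)\times\mathbb R$, the endpoint $\sigma=0$ included. We write
\[
\Phi(c,\lambda)=\partial_\sigma\Wb(1)
\]
for its slope at equal rates.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

\begin{lemma}[The first-order condition suffices]\label{lem:suff}
There is $\eps>0$ such that, if $|c-\bar c|\le\eps$, $0<\lambda\le\eps$ and $\Phi(c,\lambda)=0$, then $W(\sigma)<W(1)$ for every positive $\sigma\ne1$.
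\end{lemma}

\begin{proof}
Fix $M>1$ with $\bar cM>1+\theta/\bar c$. At $\lambda=0$ the second term of \eqref{eq:Wbar} is linear in $\sigma$, so
\[
\partial_\sigma^2\Wb=-\theta\int_c^1\!\int_c^v\frac{(w^2-c^2)^2}{4w^2h(w)^3}\,dw\,dv<0\qquad\text{for all }\sigma\ge0 .
\]
By continuity and the compactness of $[0,M]$, there is $\eps>0$ such that, for $|c-\bar c|\le\eps$ and $0\le\lambda\le\eps$,
\[
c\in(q,1),\qquad \partial_\sigma^2\Wb<0\ \text{ on }[0,M],\qquad cMe^{-\lambda M}>1+\theta/c .
\]
Take such a pair $(c,\lambda)$ with $\Phi(c,\lambda)=0$.

If $\sigma\le M$ and $\sigma\ne1$, strict concavity and \eqref{eq:touch} give $W(\sigma)\le\Wb(\sigma)<\Wb(1)=W(1)$.

If $\sigma>M$, put $b=1-c$. The dynamics give $1-Y\le\max\{b-cs,0\}$ for all $s$, and $(1-X)Y\ge c\,(b-s/M)$ for $0\le s\le bM$. Hence, by \eqref{eq:W},
\[
W(\sigma)\le\frac{b^2}{2}\Bigl(\frac\theta c-cMe^{-\lambda M}\Bigr)<-\frac{b^2}{2}=-\int_c^1(1-v)\,dv\le W(1),
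\]
where the last inequality follows from \eqref{eq:Wtau}.
\end{proof}

\begin{lemma}[The slope at equal rates]\label{lem:slope}
For each $c\in(0,1)$, the number $\Phi(c,0)$ has the sign of $\bar c-c$, and the zeros of $\lambda\mapsto\Phi(c,\lambda)$ are isolated.
\end{lemma}

\begin{proof}
Since $\partial_\sigma A(v,1)=\alpha(v)$, differentiating \eqref{eq:Wbar} gives
\begin{equation}\label{eq:Phi1}
\Phi(c,\lambda)=\int_c^1\Bigl(\frac cv\Bigr)^{\lambda}\bigl[\theta\alpha-(1-v)+\lambda(1-v)\beta\bigr]\,dv .
\end{equation}
We have
\[
\int_c^1\alpha\,dv=\int_c^1\frac{(1-w)(w^2-c^2)}{2w^3}\,dw=\frac{4c-c^2-3-2\ln c}{4}=\frac{(1-c)^2}{2F(c)} .
\]
So $\Phi(c,0)=\frac12(1-c)^2\bigl(\theta/F(c)-1\bigr)$. This has the sign of $\bar c-c$, because $F$ is strictly increasing and $F(\bar c)=\theta$.

Next, use $\lambda(c/v)^\lambda=-v\,\frac{d}{dv}(c/v)^\lambda$ to integrate the last term of \eqref{eq:Phi1} by parts. The boundary terms vanish since $v(1-v)\beta$ is zero at $v=c$ and $v=1$. The effect is to replace $\lambda(1-v)\beta$ by
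\[
\bigl(v(1-v)\beta\bigr)'=(1-2v)\beta+(1-v)(1+\alpha-\beta),
\]
where we used \eqref{eq:ab}. Collecting terms,
\begin{equation}\label{eq:Phi2}
\Phi(c,\lambda)=\int_c^1\Bigl(\frac cv\Bigr)^{\lambda}f(v)\,dv,\qquad f(v)=(\theta+1)\alpha(v)-v\ln\frac vc .
\end{equation}
This is an entire function of $\lambda$. If it were identically zero, the values $\lambda=0,-1,-2,\dots$ would make $f$ orthogonal to all polynomials on $[c,1]$, and so $f\equiv0$ by the Weierstrass approximation theorem. But $f'(c)=-1$. The zeros are therefore isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps$ from Lemma~\ref{lem:suff}. By Lemma~\ref{lem:slope}, there is $\lambda_0\in(0,\eps)$ with $\Phi(\bar c,\lambda_0)\ne0$. For $c$ near $\bar c$ the sign of $\Phi(c,\lambda_0)$ is constant, whereas $\Phi(c,0)$ changes sign at $\bar c$. Hence $\Phi(c,0)$ and $\Phi(c,\lambda_0)$ have opposite signs for all $c$ in a nonempty open interval $I\subset(\bar c-\eps,\bar c+\eps)$ with endpoint $\bar c$. For each $c\in I$, the intermediate value theorem gives $\lambda^*(c)\in(0,\lambda_0)$ with $\Phi(c,\lambda^*(c))=0$.

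Let $\mathcal N=\{(1-c)/(1-q):c\in I\}\subset(0,1)$. For $x_0\in\mathcal N$ and the corresponding $c$, put
\[
\eta^*(x_0)=\frac{2}{|\delta|\,\lambda^*(c)} .
\]
For any $r>0$, the choice $\gamma_2=\eta^*(x_0)r$ makes $\lambda=\lambda^*(c)$ in \eqref{eq:param}. By Lemma~\ref{lem:suff} and \eqref{eq:W}, Firm~$1$'s unique best response in $(0,\infty)$ is then $\gamma_1=\gamma_2$. The game and the initial state are symmetric, so the same holds for Firm~$2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:side}}\label{app:side}

\begin{proof}
In the preceding proof, $\lambda_0$ may be taken arbitrarily small. If $\Phi(\bar c,\lambda_0)<0$, then $I$ lies to the left of $\bar c$, and so $\mathcal N$ lies to the right of $\bar x$. If $\Phi(\bar c,\lambda_0)>0$, the sides are reversed. It suffices to find the sign of $\Phi(\bar c,\lambda)$ for small $\lambda>0$.

\textit{Step 1: A series for $\Phi$.} Put $a_0(s)=\frac12(se^s-\sinh s)$ and $g_0(s)=se^{2s}$, both positive for $s>0$. Let $a_{k+1}$ and $g_{k+1}$ be the primitives of $a_k$ and $g_k$ that vanish at $0$, and let $Q_k=a_k/g_k$. Set $L=-\ln\bar c$ and $\mu=\bar c/(\theta+1)$. Substituting $v=\bar ce^s$ in \eqref{eq:Phi2} and using Cauchy's formula for repeated integrals, we obtain
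\begin{equation}\label{eq:series}
\frac{e^{\lambda L}\,\Phi(\bar c,\lambda)}{\bar c\,(\theta+1)}
=\int_0^Le^{\lambda(L-s)}(a_0-\mu g_0)\,ds
=\sum_{k\ge0}\lambda^k g_{k+1}(L)\bigl(Q_{k+1}(L)-\mu\bigr).
\end{equation}
Since $\Phi(\bar c,0)=0$, we have $\mu=Q_1(L)$.

\textit{Step 2: Each $Q_k$ is single-peaked.} By this we mean that $Q_k'$ is positive before some point of $(0,\infty)$ and negative after it. The function
\[
Q_0(s)=\tfrac12e^{-s}\int_0^1(1-e^{-2s\xi})\,d\xi
\]
is strictly log-concave, as the integral is positive and strictly concave in $s$. It tends to $0$ at both ends of $(0,\infty)$, so it is single-peaked. Each $Q_{k+1}(s)$ is the $g_k$-weighted average of $Q_k$ over $(0,s)$, and the total weight diverges as $s\to\infty$. So every $Q_k$ is positive and bounded, and tends to $0$ at infinity.

Suppose $Q_k$ is single-peaked and let $E=g_{k+1}(Q_k-Q_{k+1})$. Then
\[
Q_{k+1}'=\frac{g_k}{g_{k+1}^2}\,E,\qquad E'=g_{k+1}Q_k',\qquad E(0^+)=0 .
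\]
Thus $E$ first increases strictly from $0$ and then decreases strictly. It must become negative, since $Q_{k+1}$ is positive and tends to $0$. Hence $Q_{k+1}$ is single-peaked.

\textit{Step 3: The threshold.} Let $L^*$ be the maximiser of $Q_2$ and put $\bar t=F(e^{-L^*})$. The coefficient of $\lambda$ in \eqref{eq:series} has the sign of $Q_2(L)-Q_1(L)$, which is the sign of $-Q_2'(L)$. As $\theta=F(e^{-L})$, this coefficient is negative for $\theta>\bar t$ and positive for $\theta<\bar t$. For $\theta=\bar t$ it vanishes, and $\mu=Q_2(L^*)$. The coefficient of $\lambda^2$ is then negative, because $Q_3(L^*)$ is an average of $Q_2$ over $(0,L^*)$ and so is less than $Q_2(L^*)$.
\end{proof}

\begin{remark}
By \eqref{eq:touch}, $W'(1)=\Phi(c,\lambda)$ whenever this derivative exists. The transversality constant of \cite{agppz} is a mixed derivative of the payoff in $1/\sigma$ and the discount rate, so it is a negative multiple of $\partial_\lambda\Phi(\bar c,0)$. Our $\bar t$ is therefore the value excluded there.
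\end{remark}

\end{document}
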